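\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restateprojection}{Lemma \ref{lem:projection}}
\newtheorem*{restateslicing}{Lemma \ref{lem:slicing}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NC}{\mathbf{NC}}
\newcommand{\de}{\delta}

\begin{document}

\title[A Short Proof of a Beck-type Theorem for Hyperplanes]{A Short Proof of the Continuum Beck-type Theorem for Hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A75, 28A78}

\begin{abstract}
Bright, Ortiz, and Zakharov showed that the hyperplanes spanned by a non-concentrated Borel set $X\subset\R^n$ form a set of dimension at least $n\min\{\dim X,1\}$. We give a short inductive proof, each step of which projects $X$ from one of its points. Apart from classical results, the only input is the planar radial projection theorem of Orponen--Shmerkin--Wang, used as a statement about sets.
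\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A 1983 theorem of Beck \cite{Beck} says that $N$ points in the plane span $\gtrsim N^2$ lines unless a fixed proportion of them are collinear. Beck also treated hyperplanes, where new obstructions appear. For example, $N$ points split evenly between two skew lines in $\R^3$ span only $N$ planes. Do \cite{Do} and Lund \cite{Lund} identified all the obstructions. For $N$ large, $N$ points in $\R^n$ span $\gtrsim_{n,\varepsilon}N^n$ hyperplanes, unless all but $\varepsilon N$ of them lie on flats of positive dimension whose dimensions add up to at most $n-1$.

In the continuum problem, cardinality is replaced by Hausdorff dimension, written $\dim$. For $X\subset\R^n$, let $\mc P^k(X)$ be the family of $k$-planes that contain $k+1$ affinely independent points of $X$. Lower bounds for $\dim\mc P^1(X)$ were proved by Orponen, Shmerkin, and Wang \cite{OSW} in the plane, and then by Ren \cite{Ren} and Bright--Marshall \cite{BM} in $\R^n$. For hyperplanes, Bright, Ortiz, and Zakharov \cite{BOZ} formulated the continuum version of the Do--Lund condition and obtained the sharp bound.

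\begin{definition}\label{def:NC}
A Borel set $X\subset\R^n$, $n\ge2$, is \emph{non-concentrated}, or $\NC$, if
\[
\dim\Big(X\setminus\bigcup_{i=1}^rF_i\Big)=\dim X
\]
for every finite list of affine subspaces $F_1,\dots,F_r$ with $\sum_{i}\dim F_i\le n-1$.
\end{definition}

\begin{theorem}[Theorem 1.2, \cite{BOZ}]\label{thm:main}
Every $\NC$ Borel set $X\subset\R^n$ satisfies
\[
\dim\mc P^{n-1}(X)\ge n\min\{\dim X,1\}.
\]
\end{theorem}

The only earlier proof we know of is the one in \cite{BOZ}. It finds irreducible Frostman measures on a collection of flats and builds thin-planes graphs inside each flat from Ren's discretized radial projection theorem. It then glues these graphs together, after reductions to stable position and to minimal collections of flats.

We prove Theorem \ref{thm:main} by a single induction that uses none of these constructions and does not need Ren's theorem. The same argument gives a bound for $k$-planes (Remark \ref{rem:k-planes}). It does not recover the quantitative thin-planes estimates for measures that are also established in \cite{BOZ}.

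\subsection{Connections to projection theory}

For $x\in\R^n$ and $Y\subset\R^n$, the set of directions in which $Y$ is seen from $x$ is
\[
\rho_x(Y)=\Big\{\frac{y-x}{|y-x|}:y\in Y\setminus\{x\}\Big\}.
\]
We use one deep result, the planar theorem that already underlies the case $n=2$.

\begin{theorem}[Orponen--Shmerkin--Wang; Kaufman]\label{thm:planar}
Let $A,Y\subset\R^2$ be non-empty compact sets. Suppose that either
\begin{itemize}
\item[(a)] no line contains $A$, or
\item[(b)] $A$ lies on a line that is disjoint from $Y$.
\end{itemize}
Then $\sup_{x\in A}\dim\rho_x(Y)\ge\min\{\dim A,\dim Y,1\}$.
\end{theorem}

Case (a) is \cite[Theorem 1.1]{OSW}. Case (b) is Kaufman's projection theorem \cite{Kaufman} after the line is sent to infinity, and it is stated in this form in \cite[\S1.2]{OSW}.

We also use two textbook facts \cite[Chapters 8 and 9]{Mattila}. By \emph{Frostman's lemma}, a Borel set of dimension greater than $t>0$ has a compact subset that carries a probability measure $\mu$ with $\mu(B(x,r))\le Cr^t$ for all balls. This subset has dimension at least $t$. By the \emph{Marstrand--Mattila theorem}, a Borel set $A\subset\R^n$ satisfies $\dim TA=\min\{\dim A,2\}$ for almost every orthogonal projection $T$ onto a $2$-plane. Everything else is proved below.

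\subsection{Overview of the proof}

We work in real projective space $\PP^n$, so that projection from a point $x$ is a map $\pi_x\colon\PP^n\setminus\{x\}\to\PP^{n-1}$. The distance from a point $y$ to a flat $H$ is denoted by $d(y,H)$. Precise conventions are in Section \ref{sec:notation}.

\emph{Fix $0<s<1$.} Call a set \emph{small} if its dimension is at most $s$, and \emph{large} otherwise. A countable union of small sets is small.

\begin{definition}\label{def:NCk}
A finite family of flats \emph{almost covers} $X\subset\PP^n$ if the part of $X$ outside their union is small. The set $X$ is $\NC_k$ if, in every such family, the dimensions of the flats add up to at least $k+1$.
\end{definition}

An $\NC_k$ set is large, and it can exist only if $k\le n-1$. Our first lemma says that a typical projection lowers the level of non-concentration by at most one.

\begin{lemma}\label{lem:projection}
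Let $k\ge1$, and let $X\subset\PP^n$ be Borel and $\NC_k$. For all $x\in\PP^n$ outside a small set, $\pi_x(X)$ contains a Borel set that is $\NC_{k-1}$.
\end{lemma}

By induction, $X$ should then span a $ks$-dimensional family of $k$-flats through each typical point of $X$. We need to gain a further $s$ from the freedom to move that point. Such a gain is not automatic: if all flats in a family contain a fixed line, nothing is gained by moving the point along that line. We deal with this by strengthening the inductive statement.

\begin{definition}\label{def:thin}
Let $\nu$ be a finite Borel measure on $\PP^n$. A flat $H$, possibly a single point, is \emph{$\nu$-thin} if
\[
\int d(y,H)^{-s}\,d\nu(y)<\infty,
\]
where $0^{-s}=\infty$. We write $\mc P^k_\nu(X)$ for the family of $\nu$-thin $k$-flats spanned by $X$.
\end{definition}

\begin{theorem}\label{thm:thin}
Let $k\ge0$, and let $X\subset\PP^n$ be Borel and $\NC_k$. For every finite Borel measure $\nu$ on $\PP^n$,
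\[
\dim\mc P^k_\nu(X)\ge(k+1)s.
\]
\end{theorem}

Theorem \ref{thm:main} follows from the case $k=n-1$, $\nu=0$. Because $\nu$ is arbitrary, the induction can absorb the measure produced by our second lemma, which supplies the missing gain. This lemma is the main new ingredient, and its proof is a greedy algorithm.

\begin{lemma}\label{lem:slicing}
Let $k\ge1$, and let $\mc F$ be any family of $k$-flats in $\PP^n$ with $\dim\mc F<(k+1)s$. There is a finite Borel measure $\nu$ such that, for every $x\in\PP^n$,
\[
\dim\{H\in\mc F: x\in H\text{ and $H$ is $\nu$-thin}\}<ks.
\]
\end{lemma}

Several of the ideas come from earlier work. Induction by projecting from a point is used by Lund \cite{Lund} for finite sets, and in \cite[\S4]{BOZ} for irreducible measures. Definition \ref{def:thin} is a qualitative form of the thin tubes of Shmerkin--Wang \cite{SW} and the thin planes of \cite{BOZ}. Thinness with respect to an arbitrary measure appears in \cite[\S7.4]{BOZ}, as a consequence of having a thin-planes graph.

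In the plane, \cite{OSW} passes from radial projections to Beck's theorem through the lower bound $2s$ for $(s,s)$-Furstenberg sets (see \cite[Theorem A.1]{HSY}). Lemma \ref{lem:slicing} takes over the role of that bound, and its greedy step is in the spirit of Bourgain's bush argument \cite{Bourgain}.

\subsection{Paper outline}

Section \ref{sec:flats} contains the linear algebra behind Lemma \ref{lem:projection}, and Section \ref{sec:projection} proves that lemma. Lemma \ref{lem:slicing} is proved in Section \ref{sec:thin}, independently of the two preceding sections. Section \ref{sec:induction} runs the induction and deduces Theorem \ref{thm:main}.

\subsection{Notation}\label{sec:notation}

The points of $\PP^n$ are the lines through the origin in $\R^{n+1}$. A \emph{$k$-flat} $F$, $k\ge 0$, consists of those that lie in a given $(k+1)$-dimensional subspace, and $P_F$ is the orthogonal projection onto that subspace. Angle brackets denote the smallest flat containing the listed points and flats.

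The space of $k$-flats has the metric $\|P_F-P_{F'}\|$. If the point $y$ is represented by a unit vector $v$, we put $d(y,F)=|v-P_Fv|$. When $F$ is a point, this agrees with the metric just defined. Since $v=P_{F'}v$ for $y\in F'$,
\begin{equation}\label{eq:nearby}
d(y,F)\le\|P_F-P_{F'}\|\qquad\text{for }y\in F'.
\end{equation}

For $x\in\PP^n$, the hyperplane $x^\perp$ is an isometric copy of $\PP^{n-1}$. We define $\pi_x(y)=\langle x,y\rangle\cap x^\perp$ for $y\ne x$, and we abbreviate $\pi_x(Y\setminus\{x\})$ to $\pi_x(Y)$. If $G\subset x^\perp$ is a flat, then $P_{\langle x,G\rangle}=P_x+P_G$. Hence the map $G\mapsto\langle x,G\rangle$ preserves distances, and
\begin{equation}\label{eq:product}
d(y,\langle x,G\rangle)=d(y,x)\,d(\pi_x(y),G)\qquad\text{for }y\ne x.
\end{equation}
Indeed, $w=v-P_xv$ represents $\pi_x(y)$ and has length $d(y,x)$, and both sides of \eqref{eq:product} equal $|w-P_Gw|$.

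A \emph{chart} is the complement of a hyperplane in $\PP^n$, identified with $\R^n$ in the usual way. The $k$-flats that meet a chart correspond to the affine $k$-planes of $\R^n$. This correspondence is locally bi-Lipschitz, so it preserves Hausdorff dimension. If $x$ and $Y$ lie in a chart, then $\dim\pi_x(Y)=\dim\rho_x(Y)$, since both equal the dimension of the family of lines joining $x$ to points of $Y$.

\section{Flats through a common point}\label{sec:flats}

An almost cover of $\pi_x(X)$ lifts to a family of flats through $x$, and each flat goes up by one in dimension. This section shows that, for all but finitely many $x$, these increases cost only one dimension in total. It is a variant of the lemma on projecting $\NC$ collections of flats in \cite[\S7.4]{BOZ}, whose proof also merges flats that share a line.

\begin{lemma}\label{lem:flats}
Let $X\subset\PP^n$ be $\NC_k$. There is a finite set $\Omega\subset\PP^n$ with the following property. If flats $F_1,\dots,F_r$ of positive dimension almost cover $X$ and have a common point $x\notin\Omega$, then
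\[
\sum_{i=1}^r(\dim F_i-1)\ge k.
\]
\end{lemma}

\begin{proof}
To a finite family of flats attach the vector $(a_n,\dots,a_0)$, where $a_j$ is the number of $j$-flats in the family. Among the families that almost cover $X$, of which $\{\PP^n\}$ is one, choose a family $\mc V$ whose vector is lexicographically least. Let $\mc W$ be the set of spans of non-empty subfamilies of $\mc V$. Let $\Omega$ be the set of points $x$ for which $\{x\}$ is an intersection of members of $\mc W$. Both $\mc W$ and $\Omega$ are finite.

Let $F_1,\dots,F_r$ and $x$ be as in the statement. Every $V\in\mc V$ lies in some $F_i$. Otherwise we could replace $V$ by the non-empty intersections $V\cap F_i$, all of lower dimension than $V$, and obtain an almost cover with a smaller vector. Let $W_i\subset F_i$ be the span of the members of $\mc V$ that lie in $F_i$, discarding the indices for which there are none. Then the flats $W_i$ belong to $\mc W$ and almost cover $X$.

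If $x\notin W_i$, then $\dim W_i\le\dim F_i-1$. Since $x\notin\Omega$, the flats $W_i$ that do contain $x$ have a line $L$ in common (take any line if there are no such flats). The span $W$ of $L$ and these flats therefore satisfies
\[
\dim W\le1+\sum_{i:\,x\in W_i}(\dim W_i-1).
\]
Now $W$ and the flats $W_i\not\ni x$ almost cover $X$, so
\[
k+1\le\dim W+\sum_{i:\,x\notin W_i}\dim W_i\le1+\sum_{i=1}^r(\dim F_i-1).\qedhere
\]
\end{proof}

\section{Projecting a non-concentrated set}\label{sec:projection}

The goal of this section is the first of the two lemmas from the overview.

\begin{restateprojection}
Let $k\ge1$, and let $X\subset\PP^n$ be Borel and $\NC_k$. For all $x\in\PP^n$ outside a small set, $\pi_x(X)$ contains a Borel set that is $\NC_{k-1}$.
\end{restateprojection}

We first transfer Theorem \ref{thm:planar} to $\PP^n$ by the standard device of projecting to a generic plane. A closely related statement is \cite[Theorem 1.9]{OSW}.

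\begin{lemma}\label{lem:exceptional}
Let $n\ge2$, and let $Y\subset\PP^n$ be compact and large. Then
\[
E_Y=\{x\in\PP^n\setminus Y:\pi_x(Y)\text{ is small}\}
\]
is either small or contained in a line that meets $Y$.
\end{lemma}

\begin{proof}
Given $t,\varepsilon>0$, consider the points $x\notin Y$ for which $\pi_x(Y)$ can be covered by open balls of $\PP^n$ whose radii satisfy $\sum r_i^t<\varepsilon$. These points form an open set, because $Y$ is compact and $\pi_x(y)$ is continuous in $(x,y)$. Intersecting over rational $t>s$ and $\varepsilon>0$ shows that $E_Y$ is Borel.

By compactness, there is a point $y\in Y$ all of whose neighborhoods meet $Y$ in a large set. Suppose that $E_Y$ is large and lies on no line through $y$. Then there are $a,b\in E_Y$ such that $a,b,y$ are not collinear. Finitely many charts containing $a,b,y$ cover $\PP^n$, so one of them meets $E_Y$ in a large set. We work in this chart. Frostman's lemma gives a large compact set $A\subset E_Y\cap\R^n$, and we add $a$ and $b$ to $A$. The compact sets $Y_j=\{z\in Y\cap\R^n:|z-y|\le1/j\}$, $j\ge1$, are also large.

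For almost every orthogonal projection $T$ onto a $2$-plane, the points $Ta,Tb,Ty$ are not collinear and, by the Marstrand--Mattila theorem, $TA$ and all the sets $TY_j$ are large. Fix such a $T$, and choose $j$ so that $TY_j$ misses the line through $Ta$ and $Tb$. No other line can contain $TA$, so Theorem \ref{thm:planar} applies to $TA$ and $TY_j$. As $s<1$, it gives $x\in A$ such that $\rho_{Tx}(TY_j)$ is large. This set is the image of $\rho_x(Y_j)\setminus\ker T$ under the locally Lipschitz map $v\mapsto Tv/|Tv|$. Hence $\rho_x(Y_j)$ is large, and so is $\pi_x(Y)$. This contradicts $x\in E_Y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:projection}]
Note that $n\ge k+1\ge2$. Fix a countable base for the topology of $\PP^n$. For each basic open set $B$ such that $X\cap B$ is large, use Frostman's lemma to choose a large compact subset of $X\cap B$. Let $\mc Y$ be the countable family of chosen sets, and let $X'\subset X$ be their union. Since countable unions of small sets are small,
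\begin{equation}\label{eq:base}
\text{every open set $U$ with $X\cap U$ large contains a member of $\mc Y$.}
\end{equation}

For each $Y\in\mc Y$ with $E_Y$ large, Lemma \ref{lem:exceptional} provides a line $\ell_Y\supset E_Y$ that meets $Y$. Let $E$ be the union of
\begin{itemize}
\item[(i)] those sets $E_Y$, $Y\in\mc Y$, that are small,
\item[(ii)] the countable set of points that lie on two distinct lines of the form $\ell_Y$,
\item[(iii)] the finite set $\Omega$ that Lemma \ref{lem:flats} associates with $X$.
\end{itemize}
Then $E$ is small. Fix $x\notin E$. The set $\pi_x(X')$ is $\sigma$-compact, hence Borel, and we show that it is $\NC_{k-1}$.

By (ii), at most one line of the form $\ell_Y$ passes through $x$. Call it $\ell$, or let $\ell$ be any line through $x$ if there is none. Then
\begin{equation}\label{eq:off-line}
\text{$\pi_x(Y)$ is large for every $Y\in\mc Y$ disjoint from $\ell$.}
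\end{equation}
Indeed, if this failed for some $Y$, then $x\in E_Y$. By (i), $E_Y$ would be large, so $x\in\ell_Y$ and $\ell_Y=\ell$. But $\ell_Y$ meets $Y$.

Suppose that flats $G_1,\dots,G_r\subset x^\perp$ almost cover $\pi_x(X')$, and put
\[
U=\PP^n\setminus\big(\ell\cup\langle x,G_1\rangle\cup\dots\cup\langle x,G_r\rangle\big).
\]
No $Y\in\mc Y$ lies in $U$, since by \eqref{eq:off-line} its projection would be a large subset of $\pi_x(X')\setminus\bigcup_iG_i$. By \eqref{eq:base}, $X\cap U$ is small. Thus the flats $\ell,\langle x,G_1\rangle,\dots,\langle x,G_r\rangle$ almost cover $X$, and they all contain $x\notin\Omega$. Lemma \ref{lem:flats} gives $\sum_i\dim G_i\ge k$, as required.
\end{proof}

\section{Thin flats}\label{sec:thin}

This section contains the two facts about thinness that the induction needs. The first is a classical property of Riesz potentials.

\begin{lemma}\label{lem:potential}
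For any finite Borel measure $\nu$ on $\PP^n$, the points that are not $\nu$-thin form a small set.
\end{lemma}

\begin{proof}
This set is Borel, since $x\mapsto\int d(y,x)^{-s}\,d\nu(y)$ is lower semicontinuous. If it were large, it would carry a probability measure $\mu$ with $\mu(B(y,r))\le Cr^t$ for all balls and some $t>s$. Summing over dyadic annuli gives $\sup_y\int d(y,x)^{-s}\,d\mu(x)<\infty$. By Tonelli's theorem, $\mu$-almost every $x$ is then $\nu$-thin, a contradiction.
\end{proof}

The second is the other lemma from the overview.

\begin{restateslicing}
Let $k\ge1$, and let $\mc F$ be any family of $k$-flats in $\PP^n$ with $\dim\mc F<(k+1)s$. There is a finite Borel measure $\nu$ such that, for every $x\in\PP^n$,
\[
\dim\{H\in\mc F: x\in H\text{ and $H$ is $\nu$-thin}\}<ks.
\]
\end{restateslicing}

\begin{proof}
Choose $0<\sigma<s$ with $\dim\mc F<(k+1)\sigma$. Below, \emph{scales} are the numbers $\frac12,\frac14,\frac18,\dots$. For each $j\ge1$, cover $\mc F$ by countably many sets $B$ of $k$-flats, each assigned a scale $\de_B\ge\diam B$, so that $\sum_B\de_B^{(k+1)\sigma}\le2^{-j}$. Let $\mc B_\de$ consist of the sets, from all these covers, that were assigned the scale $\de$. Then
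\[
|\mc B_\de|\le\de^{-(k+1)\sigma},
\]
and every $H\in\mc F$ belongs to a member of $\mc B_\de$ for infinitely many $\de$.

Say that a point $y$ is \emph{incident} to $B$ if $y$ lies on some flat in $B$. At each scale $\de$, run the following procedure. As long as some point is incident to more than $\de^{-k\sigma}$ of the remaining members of $\mc B_\de$, record one such point and delete all the members incident to it. The procedure stops, and the set $S_\de$ of recorded points has $|S_\de|\le\de^{-\sigma}$. Afterwards, \emph{every} point of $\PP^n$ is incident to at most $\de^{-k\sigma}$ surviving members of $\mc B_\de$.

Place a mass $\de^s$ at each point of $S_\de$, and let $\nu$ be the sum of these masses over all scales. Its total mass is at most $\sum_\de\de^{s-\sigma}<\infty$, and
\[
\int d(y,H)^{-s}\,d\nu(y)=\sum_\de\sum_{y\in S_\de}\Big(\frac{\de}{d(y,H)}\Big)^s.
\]
If $H$ belongs to a deleted member of $\mc B_\de$, then \eqref{eq:nearby} gives $d(y,H)\le\de$ for some $y\in S_\de$, and the scale $\de$ contributes at least $1$ to this sum. For a $\nu$-thin flat, this can happen at only finitely many scales.

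Now fix $x$. For infinitely many $\de$, a $\nu$-thin flat $H\in\mc F$ through $x$ belongs to one of the at most $\de^{-k\sigma}$ surviving members of $\mc B_\de$ incident to $x$. For any $\de_0>0$, these members with $\de\le\de_0$ therefore cover all such flats. If $t>k\sigma$, the $t$-th powers of their diameters add up to at most $\sum_{\de\le\de_0}\de^{t-k\sigma}$, which tends to $0$ with $\de_0$. The family in question thus has dimension at most $k\sigma<ks$.
\end{proof}

\section{The induction}\label{sec:induction}

We now combine the lemmas to prove Theorem \ref{thm:thin}, and then deduce Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:thin}]
We induct on $k$, for all $n$, $X$, and $\nu$ at once. If $k=0$, then $\mc P^0_\nu(X)$ is the set of $\nu$-thin points of the large set $X$, and it is large by Lemma \ref{lem:potential}.

Let $k\ge1$, and suppose that $\mc F=\mc P^k_\nu(X)$ has dimension less than $(k+1)s$. Let $\nu'$ be the measure that Lemma \ref{lem:slicing} associates with $\mc F$, and put $\lambda=\nu+\nu'$. Since $X$ is large, Lemmas \ref{lem:projection} and \ref{lem:potential} give a $\lambda$-thin point $x\in X$ such that $\pi_x(X)$ contains a Borel $\NC_{k-1}$ set $Z$.

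As $x$ is $\lambda$-thin, $\lambda(\{x\})=0$ and the measure $d(y,x)^{-s}\,d\lambda(y)$ is finite. Let $\lambda_x$ be the pushforward of this measure under $\pi_x$. By \eqref{eq:product}, every flat $G\subset x^\perp$ satisfies
\begin{equation}\label{eq:transfer}
\int d(y,\langle x,G\rangle)^{-s}\,d\lambda(y)=\int d(z,G)^{-s}\,d\lambda_x(z).
\end{equation}

Let $G\in\mc P^{k-1}_{\lambda_x}(Z)$. Then $G=\langle\pi_x(x_1),\dots,\pi_x(x_k)\rangle$ for some $x_1,\dots,x_k\in X\setminus\{x\}$, so $H=\langle x,G\rangle=\langle x,x_1,\dots,x_k\rangle$ is a $k$-flat spanned by $X$. By \eqref{eq:transfer}, $H$ is $\lambda$-thin, and hence both $\nu$-thin and $\nu'$-thin. The map $G\mapsto\langle x,G\rangle$ preserves distances, so the inductive hypothesis in $x^\perp$ gives
\[
\dim\{H\in\mc F:x\in H\text{ and $H$ is $\nu'$-thin}\}\ge\dim\mc P^{k-1}_{\lambda_x}(Z)\ge ks.
\]
This contradicts the choice of $\nu'$.
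\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\dim X>0$. Take any $0<s<\min\{\dim X,1\}$, and regard $\R^n$ as a chart of $\PP^n$. A flat of $\PP^n$ either misses $\R^n$ or meets it in an affine subspace of the same dimension. By Definition \ref{def:NC}, removing from $X$ finitely many flats of total dimension at most $n-1$ leaves a set of dimension $\dim X>s$. Thus $X$ is $\NC_{n-1}$. Theorem \ref{thm:thin} with $\nu=0$ gives $\dim\mc P^{n-1}(X)\ge ns$, and we let $s$ increase to $\min\{\dim X,1\}$.
\end{proof}

\begin{remark}\label{rem:k-planes}
Let $1\le k\le n-1$, and suppose that a Borel set $X\subset\R^n$ satisfies the condition in Definition \ref{def:NC} for lists with $\sum_i\dim F_i\le k$. The same deduction gives $\dim\mc P^k(X)\ge(k+1)\min\{\dim X,1\}$.
\end{remark}

\end{document}
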